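# Huang's syzygy sequence over arbitrary noetherian rings and a question of Auslander and Bridger

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang attached a dual exact sequence to every $d$-th syzygy module over a quasi $k$-Gorenstein ring, for $d<k$. We construct the sequence for every finitely generated module over every noetherian ring and compute its failure to be dual exact. We then ask when the grade hypothesis used by Huang is necessary for an individual module. Over commutative rings this leads to the question of Auslander and Bridger whether $n$-reflexive modules are $n$-torsionfree, which was known to have a positive answer for $n\le3$. We prove that the answer is positive for $n=4$ and for $n\ge 2\dim R$. We prove that it is negative for every $n\ge 8$, even over Cohen–Macaulay local rings.

## 1. Introduction

Rings are left and right noetherian, and modules are finitely generated. Write $(-)^*=\operatorname{Hom}_\Lambda(-,\Lambda)$, let $\operatorname{Tr}$ be the Auslander transpose, and put
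$$E_i(M)=\operatorname{Ext}^i_{\Lambda^{op}}(\operatorname{Tr}M,\Lambda)\qquad(i\ge1).$$
The module $M$ is *$n$-torsionfree* if $E_i(M)=0$ for $1\le i\le n$. It is *$n$-reflexive* if the adjunction unit
$$\varphi^n_M\colon M\to\Omega^n\operatorname{Tr}\Omega^n\operatorname{Tr}M$$
is an isomorphism in the stable category. The ring $\Lambda$ is *quasi $k$-Gorenstein* if $\operatorname{grade}E_i(M)\ge i$ for all $M$ and $1\le i\le k$.

### Previous results

Let $\Lambda$ be quasi $k$-Gorenstein, let $0\le d<k$, and let $M$ be a $d$-th syzygy. The main theorem of Huang [H] gives an exact sequence
$$0\to B\to M\oplus P\to C\to0\tag{$*$}$$
with $P$ projective and $B$ a $d$-th syzygy of $E_{d+1}(M)$, such that

1. $C$ is a $(d+1)$-st syzygy;
2. $\operatorname{pd}B^*\le d-1$ (for $d=0$ this means $B^*=0$);
3. the dual of $(*)$ is exact.

Huang's proof uses only that $M$ is $d$-torsionfree and that $\operatorname{grade}E_{d+1}(M)\ge d+1$. Related approximation sequences under grade conditions on the ring were studied by Huang and Iyama [HI]. Otake [O1, Theorem 3.6] showed that the grade conditions on a module are equivalent to the existence of a spherical filtration. Over a commutative ring, he showed that they are also equivalent to the existence of an origin extension. After transposition, these converses concern sequences in which $C$ is $(d+1)$-torsionfree, which is stronger than (1).

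Every $n$-torsionfree module is $n$-reflexive. The converse was raised implicitly by Auslander and Bridger [AB], who proved it for $n\le2$ over commutative rings. Otake [O2, Theorem 1.2] recently proved it for $n=3$ over commutative rings. As reported in [O2], Marczinzik showed that it fails for $n=2$ over noncommutative algebras.

### New results

The first theorem removes all hypotheses from the construction of $(*)$.

**Theorem A.** *Let $\Lambda$ be any noetherian ring, $M$ any module, and $d\ge0$. There is a bounded below complex $U$ of projective modules whose only homology is $H_{1-i}(U)=E_i(M)$ for $1\le i\le d+1$, with the following properties. There is an exact sequence $(*)$ with $P$ projective and $B=\operatorname{Coker}(U_1\to U_0)$, in which $M\to C$ represents $\varphi_M^{d+1}$. It satisfies (1), and*
$$0\to C^*\to M^*\oplus P^*\to B^*\to H^0(U^*)\to0$$
*is exact.*

*If $M$ is $d$-torsionfree, then $B$ is a $d$-th syzygy of $E=E_{d+1}(M)$, and:*

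*(a) property (3) holds if and only if $\operatorname{Ext}^d_\Lambda(E,\Lambda)=0$;*

*(b) properties (2) and (3) hold if $E$ has a finite filtration in which each factor has grade at least $d+1$ or projective dimension at most $d-1$.*

This contains Huang's theorem, because under his hypothesis $d$-th syzygies are $d$-torsionfree [H, Corollary 2.3]. An improvement of this kind has to be made module by module: Proposition 2.2 shows that the validity of (1)–(3) for all $d$-th syzygies, $d<k$, characterizes quasi $k$-Gorenstein rings.

The main work is to decide whether the grade condition is necessary for a single module.

**Theorem B.** *Let $R$ be commutative and let $M$ be $d$-torsionfree. Suppose that $d\le3$, or $\dim R\le2$, or $d+1\ge2\dim R$. Then the sequence of Theorem A satisfies (1)–(3) if and only if $\operatorname{grade}E_{d+1}(M)\ge d+1$.*

*In contrast, for every $d\ge7$ there is a $d$-torsionfree module $M$ over a Cohen–Macaulay local ring for which (1)–(3) hold and $\operatorname{grade}E_{d+1}(M)=d-1$.*

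This follows from our results on the Auslander–Bridger question.

**Theorem C.**

*(a) Let $R$ be commutative, and let $M$ be $n$-reflexive but not $n$-torsionfree. Let $\mathfrak p$ be minimal in the support of $\bigoplus_{i=1}^nE_i(M)$, and put $t=\operatorname{depth}R_\mathfrak p$. Then*
$$t+2\le n\le 2t-1.$$
*In particular, $n$-reflexive modules are $n$-torsionfree if $n\le4$, or $\dim R\le 2$, or $n\ge2\dim R$.*

*(b) For every $n\ge8$ there are a Cohen–Macaulay local ring $R$ of dimension $n-2$, a system of parameters $\mathbf x$, and a module $X$ such that*
$$\operatorname{Ext}^i_R(X,R)=0\quad(1\le i<n),\qquad \operatorname{Ext}^n_R(X,R)\cong R/(\mathbf x).$$
*The module $\operatorname{Tr}X$ is $n$-reflexive and not $n$-torsionfree.*

Thus the Auslander–Bridger question has a negative answer over commutative rings. The examples have characteristic $2$. We do not settle the cases $n=5,6,7$, or whether examples exist in other characteristics.

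Complexes are indexed homologically. For a complex $W$, put $C_i(W)=\operatorname{Coker}(W_{i+1}\to W_i)$. The dual $W^*$ has $W_j^*$ in cohomological degree $j$.

## 2. The sequence over an arbitrary ring

The construction extends Huang's horseshoe argument from one Ext module to a truncated complex.

**Proof of Theorem A.** Take a projective resolution $\cdots\to W_1\to W_0\to M\to 0$. Extend $W_0^*\to W_1^*$ to a projective resolution of $\operatorname{Tr}M$, and dualize back. Splicing gives a doubly infinite complex $W$ of projectives with $C_0(W)=M$ and
$$H_i(W)=0\ \ (i>0),\qquad H_{1-i}(W)=E_i(M)\ \ (i\ge1),\qquad H^j(W^*)=0\ \ (j\le0).\tag{2.1}$$
Moreover $C_{-n}(W)=\operatorname{Tr}\Omega^n\operatorname{Tr}M$. The unit $\varphi^n_M$ is obtained by lifting the identity of this module to a chain map from $W_{\ge-n}$ to a projective resolution, and applying $C_0$.

Consider the subcomplex
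$$\cdots\to W_{2-d}\to W_{1-d}\to \operatorname{Ker}(W_{-d}\to W_{-d-1})\to0.$$
Let $U$ be a projective resolution of it with $U_i=0$ for $i<-d$, and let $V$ be the cone of $U\to W$. Then
$$V_i=W_i\ \ (i\le-d),\qquad H_i(V)=0\ \ (i\ge-d),\qquad H_i(V)=H_i(W)\ \ (i<-d).\tag{2.2}$$
So $V_{\ge-d-1}$ resolves $C_{-d-1}(W)$. Hence $C=C_0(V)$ is a $(d+1)$-st syzygy, and $W\to V$ induces $\varphi^{d+1}_M$.

The mapping cylinder $W'$ fits in a degreewise split exact sequence
$$0\to U\to W'\to V\to0.$$
It is the direct sum of $W$ and a contractible complex of projectives, so $C_0(W')=M\oplus P$ with $P$ projective. Applying $C_0$ gives $(*)$, which is exact on the left because $H_1(V)=0$.

The dual of $C_0(W')$ is the module of $0$-cocycles of $W'^*$, and similarly for $U$. By (2.1), every $0$-cocycle of $W'^*$ is a coboundary. Since $W'^*\to U^*$ is degreewise surjective, the image of $M^*\oplus P^*\to B^*$ consists exactly of the $0$-coboundaries of $U^*$. Its cokernel is therefore $H^0(U^*)$.

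If $M$ is $d$-torsionfree, then $U$ resolves $E$ placed in degree $-d$. So $B=\Omega^dE$ and $H^0(U^*)=\operatorname{Ext}^d(E,\Lambda)$. This proves (a).

For (b), consider the class of modules $E$ satisfying
$$\operatorname{Ext}^d(E,\Lambda)=0,\qquad \operatorname{pd}(\Omega^dE)^*\le d-1.$$
It contains the modules of projective dimension at most $d-1$. It contains those of grade at least $d+1$, since for them $0\to U_{-d}^*\to\cdots\to U_{-1}^*\to B^*\to0$ is exact.

It remains to show that the class is closed under extensions. This is clear for $d=0$. Let $d\ge1$, and let $0\to E'\to E\to E''\to0$ have end terms in the class. The horseshoe lemma gives an exact sequence $0\to B'\to B\to B''\to0$ of $d$-th syzygies. As $\operatorname{Ext}^d(E',\Lambda)=0$, each functional on $B'$ extends to the projective module containing $B'$ in the resolution of $E'$. It therefore extends to $B$. So the dual sequence is exact, and $E$ lies in the class. ∎

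Given a surjection $P'\to M$ with $P'$ projective, the kernel of the surjection $B\oplus P'\to M$ is isomorphic to that of $P\oplus P'\to C$. It is thus a $(d+2)$-nd syzygy. Consequently the Evans–Griffith representations of [H, Proposition 4.4] exist for all $d$-torsionfree modules over all noetherian rings.

**Corollary 2.1.** *The module $M$ is $(d+1)$-reflexive if and only if $B$ is projective and $H^0(U^*)=0$. In particular, a $d$-torsionfree module $M$ with $\operatorname{pd}E_{d+1}(M)\le d-1$ is $(d+1)$-reflexive.*

*Proof.* A surjection is a stable isomorphism exactly when it splits and has projective kernel. When $B$ is projective, $(*)$ splits exactly when its dual is exact. ∎

A characterization of higher reflexivity by the projective dimension of an Ext module also appears in [O2, §5].

The next statement is a ring-level counterpart of [O1, Theorem 3.6].

**Proposition 2.2.** *Suppose that for every $d<k$, every $d$-th syzygy $M$ fits in some exact sequence $(*)$ with $P$ projective that satisfies (1)–(3). Then $\Lambda$ is quasi $k$-Gorenstein.*

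*Proof.* Assume inductively that $\Lambda$ is quasi $d$-Gorenstein, where $d<k$. Let $E=E_{d+1}(M_0)$ for an arbitrary module $M_0$.

We first find a $d$-torsionfree $M$ with $E_{d+1}(M)=E$. For $d=0$ take $M_0$. For $d\geq 1$, apply the construction above to $M_0$ and $d-1$. The grade conditions on the homology of $U$ give $H^j(U^*)=0$ for $j\le0$. Hence $H^j(V^*)=0$ for $j\le0$. So $M=C_0(V)$ has $E_i(M)=H_{1-i}(V)$, and it is as required by (2.2).

Take the assumed sequence for this $M$. Its term $C$ is $(d+1)$-torsionfree, trivially for $d=0$ and by [H, Corollary 2.3] otherwise. By dual exactness, the horseshoe lemma gives a long exact sequence
$$0\to E_1(B)\to E_1(M)\to E_1(C)\to E_2(B)\to\cdots.$$
So $E_i(B)=0$ for $1\le i\le d$, and $E_{d+1}(B)=E$.

By (2), $\operatorname{Tr}B$ has a projective resolution $0\to F_{d+1}\to\cdots\to F_0$. Its dual $F_0^*\to\cdots\to F_{d+1}^*$ begins a projective resolution of $E$. Dualizing again gives $\operatorname{grade}E\ge d+1$. ∎

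## 3. Positive results over commutative rings

The following lemma is a vanishing statement in the spirit of Martsinkovsky's $\xi$-invariants (see [O1]).

**Lemma 3.1.** *Let $R$ be a commutative local ring of depth $t$ with residue field $\kappa$. Let $f\colon V\to K$ be a chain map between complexes of finite free modules. Suppose that $K$ is bounded and $H_i(V)=0$ for $i>a$. Then $H_i(\kappa\otimes f)=0$ for $i>a+t$.*

*Proof.* For $b\ll0$, the map $f$ factors through the quotient $V_{\ge b}$. So we may assume that $V$ is bounded below.

Let $I$ be an injective resolution of $R$. For a bounded complex $F$ of finite free modules, the complex $F\otimes I$ is an injective resolution of $F$, and
$$\operatorname{Hom}_R(\kappa,F\otimes I)=(\kappa\otimes F)\otimes_\kappa\operatorname{Hom}_R(\kappa,I).$$
Thus $H_i(\kappa\otimes F)\otimes_\kappa\operatorname{Ext}^t_R(\kappa,R)$ is a direct summand of $H_{i-t}\mathbf R\mathrm{Hom}(\kappa,F)$, naturally in $F$.

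Fix $i>a+t$, and let $F$ be the subcomplex $V_{\le i}$. The map
$$H_{i-t}\mathbf R\mathrm{Hom}(\kappa,F)\to H_{i-t}\mathbf R\mathrm{Hom}(\kappa,K)$$
factors through $H_{i-t}\mathbf R\mathrm{Hom}(\kappa,V)$, which is zero because $i-t>a$. Since $\operatorname{Ext}^t(\kappa,R)\ne0$, the map $H_i(\kappa\otimes F)\to H_i(\kappa\otimes K)$ is zero. Finally, $H_i(\kappa\otimes F)\to H_i(\kappa\otimes V)$ is surjective. ∎

**Proof of Theorem C(a).** Use §2 with $d=n-1$. By Corollary 2.1, $n$-reflexivity localizes. So we may assume that $R$ is local with maximal ideal $\mathfrak p$. Then $U$ has nonzero homology of finite length. Choose $U$ minimal.

The complex $U_{\ge0}$ is a minimal resolution of the free module $B$, so $U_i=0$ for $i>0$. The equality $H^0(U^*)=0$ and Nakayama's lemma then give $U_0=0$. Thus $U$ lies in degrees $[1-n,-1]$.

We use a standard consequence of the acyclicity lemma and the Auslander–Buchsbaum formula [BH, Chapter 1]:

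> If a nonzero minimal complex of finite free modules lies in degrees $[a,b]$ and has homology of finite length, then $b-a\ge t$.

Applied to $U$, this gives $n-2\ge t$.

Apply Lemma 3.1 to the projection $V\to U[1]$. By (2.2) we may take $a=-n$. The long exact sequence of the cone shows that
$$\kappa\otimes U_j=H_j(\kappa\otimes U)\longrightarrow H_j(\kappa\otimes W)$$
is injective for $j\ge t-n$.

Next apply the lemma to $W^*\to U^*$, indexed homologically. By (2.1) we may take $a=-1$. Taking $\kappa$-duals shows that the same displayed map is zero for $j\le-t$. Hence
$$U_j=0\qquad\text{for }t-n\le j\le-t.$$

Suppose that $n\ge2t$, so that this range is nonempty. Then $U$ is the direct sum of a complex in degrees $[1-n,t-n-1]$ and a complex in degrees $[1-t,-1]$. Both intervals have $b-a=t-2$, so both summands vanish. This contradiction proves $n\le2t-1$.

The two inequalities force $t\ge3$ and $n\ge5$, which gives the last assertion. ∎

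**Proof of the first part of Theorem B.** The grade condition is sufficient by Theorem A. Conversely, assume (2) and (3). For $d=0$, property (2) is the grade condition, so let $d\ge1$. We must show that $E_{d+1}(M)_\mathfrak p=0$ whenever $\operatorname{depth}R_\mathfrak p\le d$. Localize at such a prime.

By (2), $\operatorname{Tr}B$ has finite projective dimension, which is then at most $d$. Suppose that $B$ is not free. There is a least $i\ge1$ with $E_i(B)\ne0$, and $i\le d$. Choose $\mathfrak q\in\operatorname{Ass}E_i(B)$. Then
$$\operatorname{depth}R_\mathfrak q\ge\operatorname{pd}(\operatorname{Tr}B)_\mathfrak q\ge i.$$
By (2.1) applied to $B$, the module $B$ is an $(i-1)$-st syzygy of a module containing $E_i(B)$. The depth lemma gives $\operatorname{depth}B_\mathfrak q=i-1$. But $B$ is a $d$-th syzygy, so
$$\operatorname{depth}B_\mathfrak q\ge\min(d,\operatorname{depth}R_\mathfrak q)\ge i,$$
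a contradiction.

So $B$ is free, and $M$ is $(d+1)$-reflexive by (3) and Corollary 2.1. Theorem C(a) gives $E_{d+1}(M)=0$. ∎

## 4. An artinian construction

The counterexample has three stages. In this section we build a complex with exact dual whose homology has a very small annihilator. In §5 we move that annihilator into a parameter ideal of a two-dimensional ring, and then pass to a tensor cube.

From now on, $\Bbbk$ is a field of characteristic $2$ with an element $q\in\Bbbk^\times$ of infinite order, for example $\mathbb F_2(q)$. All rings are commutative $\Bbbk$-algebras.

A *base* is an artinian local ring $O=\Bbbk[\xi_1,\dots,\xi_m]/(\text{monomials})$, with maximal ideal $\mathfrak m_O$. We use the following fact.

**(F)** *A complex of finite free $O$-modules that is exact modulo $\mathfrak m_O$ is contractible over $O$.*

Indeed, the $\mathfrak m_O$-adic filtration shows that it is exact. Each cokernel then has $\operatorname{Tor}_1^O(-,\Bbbk)=0$, and so is free.

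**Proposition 4.1.** *There are a base $O$, a nonzero $O$-algebra $Q$ that is finite free over $O$, and a complex $G$ of finite free $Q$-modules such that:*

*(a) $G^*$ is contractible over $O$;*

*(b) over $O$, the complex $G$ is homotopy equivalent to a complex of finite free modules in degrees $0,-1$ with zero differential;*

*(c) $\operatorname{ann}_QH_0(G)\subseteq\mathfrak m_OQ$.*

Let $Q$ be an $O$-algebra that is finite free over $O$. Call a set $\mathcal E$ of $O$-algebra maps $Q\to O$ *dense* if $\bigcap_{\varepsilon\in\mathcal E}\operatorname{Ker}\varepsilon\subseteq\mathfrak m_OQ$. We write $Q\ltimes N$ for a trivial extension and $\pi\colon Q\ltimes N\to Q$ for its projection.

**Lemma 4.2 (doubling).** *Let $\mathcal E$ be dense for $Q$. Let $N$ be a $Q$-module, finite free over $O$, with a $Q$-linear map $(f_1,\dots,f_r)\colon N\to Q^r$ that is injective modulo $\mathfrak m_O$. Put*
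$$O'=O[s_{jl}\mid j=1,2;\ 1\le l\le r]/(s)^2,$$
*and let a prime denote extension of scalars to $O'$. Then $D=Q'\oplus N'\oplus N'$ has a $Q'$-algebra structure with the following properties.*

*(i) Modulo $(s)$, it is $Q\ltimes(N\oplus N)$.*

*(ii) The two inclusions $\iota_j\colon Q'\ltimes N'\to D$ are $Q'$-algebra maps. They have $Q'$-algebra retractions $\rho_j$, which modulo $(s)$ are the projections.*

*(iii) The maps $\varepsilon'\pi\rho_j\colon D\to O'$, for $\varepsilon\in\mathcal E$ and $j=1,2$, form a dense set.*

*Proof.* Denote the two copies of $N'$ by $N_1,N_2$, and put $\phi_j=\sum_ls_{jl}f_l'\colon N_j\to Q'$. Define a commutative $Q'$-bilinear product by $N_1^2=N_2^2=0$ and
$$\nu_1\nu_2=\phi_1(\nu_1)\nu_2+\phi_2(\nu_2)\nu_1\qquad(\nu_j\in N_j).$$
All triple products of elements of $N_1\oplus N_2$ vanish, since $(s)^2=0$. So the product is associative.

Let $\rho_1$ be the identity on $Q'\oplus N_1$ and $\phi_2$ on $N_2$. It is multiplicative because any product of two values of $\phi_1,\phi_2$ is zero. Define $\rho_2$ symmetrically. This gives (i) and (ii).

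Suppose that $g+\nu_1+\nu_2$ is killed by all the maps in (iii). For each $\varepsilon\in\mathcal E$,
$$\varepsilon'(g)+\varepsilon'\phi_2(\nu_2)=0=\varepsilon'(g)+\varepsilon'\phi_1(\nu_1).$$
Let a bar denote reduction modulo $(s)$. Then $\varepsilon(\bar g)=0$, and
$$\sum_ls_{1l}\,\varepsilon f_l(\bar\nu_1)=\sum_ls_{2l}\,\varepsilon f_l(\bar\nu_2).$$
The $s_{jl}$ are linearly independent over $O$, so every $\varepsilon f_l(\bar\nu_j)$ vanishes. By density, $\bar g$ and all $f_l(\bar\nu_j)$ lie in $\mathfrak m_OQ$. Injectivity modulo $\mathfrak m_O$ gives $\bar\nu_j\in\mathfrak m_ON$. Hence $g+\nu_1+\nu_2\in\mathfrak m_{O'}D$. ∎

**Proof of Proposition 4.1.**

*Step 1: an asymmetric complex.* The use of powers of $q$ to produce asymmetric exactness follows an idea of Jorgensen and Şega [JS]. Put
$$A_0=\Bbbk[b,c]/(b^2,c^2),\qquad N=A_0/(c)\oplus A_0/(b),$$
and call the two generators of $N$ respectively $a$ and $e$. Then
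$$A=A_0\ltimes N=\Bbbk[a,b,c,e]/(a^2,b^2,c^2,e^2,ac,ae,be).$$
Define $J$ by $J_i=A^2$ for $i\in\mathbb Z$, with
$$\partial_i=\begin{pmatrix}b+c&q^ie\\ a&b+qc\end{pmatrix}\colon J_i\to J_{i-1}.$$
The diagonal entries of $\partial_i\partial_{i+1}$ vanish, and its other entries are $2q^{i+1}ce=0$ and $2ab=0$. So $J$ is a complex. The complex $\bar J=J\otimes_AA_0$ has differential $\operatorname{diag}(b+c,b+qc)$.

Make $Y_0=\Bbbk^2\oplus\Bbbk^2$ an $A$-module as follows. Every variable kills the second summand, and maps the first to the second according to
$$b+c\mapsto I,\qquad b+qc\mapsto\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad a\mapsto e_{11},\qquad e\mapsto e_{12}.$$
Here the $e_{ij}$ are matrix units.

On each of $A_0$, $N$ and $Y_0$, both $b+c$ and $b+qc$ have kernel equal to image. Hence
$$\bar J\otimes_{A_0}Z\ \text{ and }\ \bar J^*\otimes_{A_0}Z\ \text{ are exact for }Z=A_0,\ N,\ Y_0.\tag{4.1}$$

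The complexes $J\otimes_AY_0$ and $J^*\otimes_AY_0$ are direct sums, over $i\in\mathbb Z$, of two-term complexes $\Bbbk^4\to\Bbbk^4$. Their matrices are respectively
$$\begin{pmatrix}I&q^ie_{12}\\ e_{11}&\sigma\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}I&e_{11}\\ q^ie_{12}&\sigma\end{pmatrix}.$$
Since $e_{11}e_{12}=e_{12}$ and $e_{12}e_{11}=0$, the Schur complements are $\sigma-q^ie_{12}$ and $\sigma$. The first is invertible for $i\ne0$ and has rank one for $i=0$. Therefore
$$J^*\otimes_AY_0\text{ is exact},\qquad H_i(J\otimes_AY_0)=\begin{cases}\Bbbk&i=0,-1,\\0&\text{otherwise.}\end{cases}\tag{4.2}$$

*Step 2: translating and doubling.* Put $O_1=\Bbbk[\beta,\gamma]/(\beta^2,\gamma^2)$ and $Q_1=O_1\otimes A_0$. For each $p=(p_1,p_2)\in\{0,\beta\}\times\{0,\gamma\}$, let $\varepsilon_p\colon Q_1\to O_1$ be evaluation at $(b,c)=p$.

These four maps form a dense set. Indeed, if they all kill $g_0+g_1b+g_2c+g_3bc$, then
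$$g_0=g_1\beta=g_2\gamma=g_3\beta\gamma=0,$$
so no $g_i$ is a unit.

Because the characteristic is $2$, the substitution $b\mapsto b+p_1$, $c\mapsto c+p_2$ is an automorphism of $Q_1$. It induces an isomorphism
$$O_1\otimes A\cong Q_1\ltimes N_p,\qquad N_p=Q_1/(c+p_2)\oplus Q_1/(b+p_1).\tag{4.3}$$
This is the identity modulo $\mathfrak m_{O_1}$. It identifies the augmentation $O_1\otimes A\to O_1$, which kills $a,b,c,e$, with $\varepsilon_p\pi$.

Multiplication by $c+p_2$ and $b+p_1$ on the two summands defines a map $N_p\to Q_1^2$ that is injective modulo $\mathfrak m_{O_1}$. Apply Lemma 4.2 to $Q_1$ and $\bigoplus_pN_p$. We obtain a base $O_2$ and an algebra $Q_2$ with
$$Q_2/\mathfrak m_{O_2}Q_2=A_0\ltimes N^{\oplus8}.$$

For each of the eight pairs $\alpha=(j,p)$, combine $\iota_j$ and $\rho_j$ with (4.3) and with the inclusion of, or projection onto, $N_p$. This gives $O_2$-algebra maps
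$$O_2\otimes A\xrightarrow{\ \iota_\alpha\ }Q_2\xrightarrow{\ \rho_\alpha\ }O_2\otimes A$$
with three properties:

- $\rho_\alpha\iota_\alpha=\mathrm{id}$.
- For $\alpha'\ne\alpha$, the map $\rho_{\alpha'}\iota_\alpha$ reduces modulo $\mathfrak m_{O_2}$ to the composite $A\to A_0\to A$.
- The composites $\varepsilon_\alpha\colon Q_2\to O_2$ of the $\rho_\alpha$ with the augmentation form a dense set.

*Step 3: realizing the maps $\varepsilon_\alpha$ in homology.* Let $J_\alpha=J\otimes_AQ_2$, formed using $\iota_\alpha$. Modulo $\mathfrak m_{O_2}$, it is an extension of $\bar J$ by $\bar J\otimes N^{\oplus8}$. The same holds for the duals. By (4.1) and (F), both $J_\alpha$ and $J_\alpha^*$ are contractible over $O_2$.

Let $Y_\alpha$ be $O_2\otimes Y_0$, regarded as a $Q_2$-module through $\rho_\alpha$, and put $Y=\bigoplus_\alpha Y_\alpha$. For $\alpha'\ne\alpha$, the complexes $J_\alpha\otimes_{Q_2}Y_{\alpha'}$ and $J_\alpha^*\otimes_{Q_2}Y_{\alpha'}$ reduce to $\bar J\otimes_{A_0}Y_0$ and $\bar J^*\otimes_{A_0}Y_0$. So they too are contractible over $O_2$. For $\alpha'=\alpha$, they are the scalar extensions to $O_2$ of the complexes in (4.2).

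Choose an exact sequence of $Q_2$-modules
$$0\to Z\to Q_2^r\to Y\to0.$$
It splits over $O_2$. Hence $Z$ is $O_2$-free, and $Z\to Q_2^r$ is injective modulo $\mathfrak m_{O_2}$.

Tensoring this sequence with $J_\alpha$ or $J_\alpha^*$ gives a degreewise $O_2$-split sequence of complexes whose middle term is contractible over $O_2$. It follows that:

- $J_\alpha^*\otimes Z$ is contractible over $O_2$;
- $J_\alpha\otimes Z$ is homotopy equivalent over $O_2$ to $O_2\xrightarrow{0}O_2$, in degrees $-1,-2$;
- $H_{-1}(J_\alpha\otimes Z)\cong H_0(J_\alpha\otimes Y)$ is $O_2$, with $Q_2$ acting through $\varepsilon_\alpha$.

*Step 4: doubling again.* Apply Lemma 4.2 to $Q_2$, the dense set $\{\varepsilon_\alpha\}$, and $Z$. Call the resulting base $O$ and the resulting algebra $Q=Q_2'\oplus Z'\oplus Z'$. Let $G$ be $\bigoplus_\alpha J_\alpha\otimes_{Q_2}Q$, with degrees raised by one. Properties (a) and (b) follow from Step 3 and this decomposition of $Q$.

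The map $\rho_j$ has a $Q_2'$-linear section. So it induces a surjection of $Q$-modules
$$H_{-1}(J_\alpha\otimes Q)\twoheadrightarrow H_{-1}\bigl(J_\alpha\otimes(Q_2'\ltimes Z')\bigr)=H_{-1}(J_\alpha\otimes Z')\cong O.$$
The square-zero ideal $Z'$ of $Q_2'\ltimes Z'$ kills the target. Thus $Q$ acts on the target through $\varepsilon_\alpha'\pi\rho_j$. These maps form a dense set, which proves (c). ∎

## 5. The counterexample

Put $S=\Bbbk[x,y]$ and $\mathbb K=\Bbbk(x,y)$. A subscript $\mathbb K$ denotes $\mathbb K\otimes_S-$. The next lemma was suggested by Kimura's examples [K] of conductors contained in parameter ideals in dimension two.

**Lemma 5.1.** *For every base $O$ there are a nonzero $S$-algebra $\Gamma$, finite free over $S$, and a $\Bbbk$-algebra map $O\to\Gamma$ such that $\Gamma_{\mathbb K}$ is flat over $O$ and*
$$\Gamma\cap\mathfrak m_O\Gamma_{\mathbb K}\subseteq(x,y)\Gamma.$$

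*Proof.* Let $\Delta=(\mathbb K\otimes_\Bbbk O)[w]/(w^2)$. Its maximal ideal is $\mathfrak n=\mathfrak m_O\Delta\oplus\mathbb Kw$. Choose a linear functional $\lambda\colon\mathfrak n\to\mathbb K$ with kernel $\mathfrak m_O\Delta$. Choose a $\mathbb K$-basis $v_0,\dots,v_h$ of $\mathfrak n$ outside this kernel, scaled so that $\lambda(v_i)=x^iy^{h-i}$.

Multiply all the $v_i$ by a common denominator of their structure constants, and divide $\lambda$ by it. Then
$$\Gamma=S\oplus Sv_0\oplus\cdots\oplus Sv_h$$
is a subring of $\Delta$, and $\Gamma_{\mathbb K}=\Delta$.

Choose $0\ne g\in S$ with $g\xi_i\in\Gamma$ for each variable $\xi_i$ of $O$. Since the relations of $O$ are monomials, $\xi_i\mapsto g\xi_i$ defines a map $O\to\Gamma$. The composite $O\to\Delta$ differs from the inclusion by an automorphism of $\Delta$ preserving $\mathfrak m_O\Delta$. So it is flat, and the extended ideal is unchanged.

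An element of $\Gamma\cap\mathfrak m_O\Delta$ has the form $\sum g_iv_i$, with $g_i\in S$ and $\sum g_ix^iy^{h-i}=0$. The degree $h$ part of this equation shows that every $g_i$ lies in $(x,y)$. ∎

We use the usual lifting property of resolutions. If $F$ is a free resolution of length $\ell\le\infty$ and $H_i(T)=0$ for $1\le i\le\ell$, then every map $H_0(F)\to H_0(T)$ is induced by a chain map $F\to T$.

**Proposition 5.2.** *There are a nonzero $S$-algebra $R_0$, finite free over $S$, and a complex $T$ of finite free $R_0$-modules such that*
$$H_i(T)=0\ \ (i\ne0,-1),\qquad H^j(T^*)=0\ \ (j\le2),$$
*and $L=R_0/(x,y)R_0$ embeds in $H_0(T)$.*

*Proof.* Take $O,Q,G$ from Proposition 4.1 and $\Gamma$ from Lemma 5.1. Put $R_0=Q\otimes_O\Gamma$ and $G'=G\otimes_O\Gamma$.

By Proposition 4.1(a), $G'^*$ is contractible over $S$. By (b), the homology of $G'$ is $H(G)\otimes_O\Gamma$, which is $S$-free and lies in degrees $0,-1$. Put $H=H_0(G')$.

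Annihilators of finite modules commute with flat base change. So (c) gives
$$\operatorname{ann}_{R_0}H\subseteq R_0\cap\mathfrak m_O(R_0)_{\mathbb K}\subseteq(x,y)R_0.$$
The last inclusion is Lemma 5.1, applied to coordinates in an $O$-basis of $Q$.

After replacing $G'$ by a finite direct sum of copies, there is an element $h\in H$ with $\operatorname{ann}h\subseteq(x,y)R_0$. By the Artin–Rees lemma, there is $\ell\ge1$ with
$$(x^\ell,y^\ell)H\cap R_0h\subseteq(x,y)R_0h.$$
Hence the image $\bar h$ of $h$ in $\bar H=H/(x^\ell,y^\ell)H$ still has annihilator inside $(x,y)R_0$. Put $H'=(x,y)R_0\bar h$. Then
$$L\cong R_0\bar h/H'\subseteq\bar H/H'.$$

Let $G''$ be the tensor product of $G'$ with the Koszul complex on $x^\ell,y^\ell$. Its dual is exact, its homology lies in degrees $0,-1$, and $H_0(G'')=\bar H$.

Let $F$ be a free resolution of $H'$. Lift the inclusion $H'\subseteq\bar H$ to a map $F\to G''$, and let $T$ be the cone. The homology of $T$ lies in degrees $0,-1$, and
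$$H_0(T)=\bar H/H',\qquad H^j(T^*)\cong\operatorname{Ext}^{j-1}_{R_0}(H',R_0).$$
The regular sequence $x^\ell,y^\ell$ kills $H'$, so the last module vanishes for $j\le2$. ∎

**Proof of Theorem C(b).** Fix $n\ge8$. Let $K$ be the Koszul complex on $x,y$ over $R_0$, which resolves $L$. Lift the embedding $L\subseteq H_0(T)$ to $K\to T$, and let $\Phi$ be the cone.

Like $T$, the complex $\Phi$ has homology only in degrees $0,-1$, and $H^j(\Phi^*)=0$ for $j\le2$. The inclusion $T\to\Phi$ induces the quotient map $H_0(T)\to H_0(T)/L$.

*Truncation.* Choose $m\ge n+4$, and brutally truncate $T$ and $\Phi$ to degrees $[-3m,m]$, keeping their names. For each of the two complexes:

- the homology lies in degrees $\{-3m,-1,0,m\}$;
- the cohomology of the dual lies in degrees $\{-3m\}\cup[3,m]$.

Let $\Pi$ be a tensor product over $\Bbbk$ of three complexes, each equal to $T$ or $\Phi$. It is a bounded complex of finite free modules over $R_1=R_0^{\otimes3}$, and its dual is the tensor product of the duals.

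Apply the Künneth formula. A sum of three of the listed degrees that involves $-3m$ is at most $-m$. A sum of three homological degrees that involves $m$ but not $-3m$ is at least $m-2$. Hence
$$H_i(\Pi)=0\quad(1\le i\le m-3),\qquad H^j(\Pi^*)=0\quad(-m<j\le8),\tag{5.1}$$
and $H_0(\Pi)$ is the tensor product of the three zeroth homology modules.

*The tensor cube.* Let $\Psi$ be the cone, with degrees lowered by one, of the natural map
$$T\otimes T\otimes T\longrightarrow(\Phi\otimes T\otimes T)\oplus(T\otimes\Phi\otimes T)\oplus(T\otimes T\otimes\Phi).$$
The tensor products are over a field, so the kernel of this map on $H_0$ is exactly $L^{\otimes3}$. The long exact sequences and (5.1) give
$$H_0(\Psi)=L^{\otimes3},\qquad H_i(\Psi)=0\ \ (1\le i\le m-4),\qquad H^j(\Psi^*)=0\ \ (-m<j\le7).$$

The Koszul complex $K^{\otimes3}$ has length $6$ and resolves $L^{\otimes3}$. Its dual has cohomology $L^{\otimes3}$, in degree $6$ only. Choose a map $K^{\otimes3}\to\Psi$ inducing an isomorphism on $H_0$, and let $\Theta$ be its cone. Then
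$$H_i(\Theta)=0\ \ (0\le i\le m-4),\qquad H^j(\Theta^*)=0\ \ (-m<j\le6),\qquad H^7(\Theta^*)\cong L^{\otimes3}.$$

*The module.* Put $R_2=R_1[z_1,\dots,z_{n-8}]$. It is finite free over a polynomial ring in $n-2$ variables, and we denote the list of these variables by $\mathbf x$.

Let $\Theta'$ be the tensor product over $\Bbbk$ of $\Theta$ with the Koszul resolution of $\Bbbk$ over $\Bbbk[z_1,\dots,z_{n-8}]$. This leaves the degrees of the homology unchanged and raises those of the dual cohomology by $n-8$. Thus
$$H_i(\Theta')=0\ \ (0\le i\le n),\qquad H^j(\Theta'^*)=0\ \ (0\le j\le n-2),\qquad H^{n-1}(\Theta'^*)\cong R_2/(\mathbf x).$$

Let $R$ be the localization of $R_2$ at a maximal ideal containing $\mathbf x$. It is Cohen–Macaulay of dimension $n-2$, with system of parameters $\mathbf x$. Put $X=C_{-1}(\Theta'\otimes_{R_2}R)$.

After localization, $\Theta'_n\to\cdots\to\Theta'_{-1}$ begins a free resolution of $X$. Therefore
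$$\operatorname{Ext}^i_R(X,R)=H^{i-1}(\Theta'^*)\otimes_{R_2}R\qquad(1\le i\le n).$$
This is zero for $i<n$ and is $R/(\mathbf x)$ for $i=n$.

So $M=\operatorname{Tr}X$ is $(n-1)$-torsionfree and not $n$-torsionfree. Since $E_n(M)=R/(\mathbf x)$ has projective dimension $n-2$, Corollary 2.1 shows that $M$ is $n$-reflexive. ∎

**Proof of the second part of Theorem B.** Take the module $M$ just constructed, with $n=d+1$. Then $E_{d+1}(M)=R/(\mathbf x)$ has grade and projective dimension $d-1$. Properties (1)–(3) hold by Theorem A. ∎

## References

[AB] M. Auslander and M. Bridger, *Stable module theory*, Mem. Amer. Math. Soc. 94 (1969).

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay rings*, revised edition, Cambridge University Press, 1998.

[H] Z. Huang, *Syzygy modules for quasi $k$-Gorenstein rings*, J. Algebra 299 (2006), 21–32. Numbering follows arXiv:math/0409174.

[HI] Z. Huang and O. Iyama, *Auslander-type conditions and cotorsion pairs*, J. Algebra 318 (2007), 93–100.

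[JS] D. A. Jorgensen and L. M. Şega, *Independence of the total reflexivity conditions for modules*, Algebr. Represent. Theory 9 (2006), 217–226.

[K] K. Kimura, *Trace ideals, conductors, and ideals of finite (phantom) projective dimension*, arXiv:2501.03442.

[O1] Y. Otake, *An approach to Martsinkovsky's invariant via Auslander's approximation theory*, arXiv:2504.09505.

[O2] Y. Otake, *Auslander-type grade conditions and subcategories related to syzygy modules*, arXiv:2611.00913.
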